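\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\ba}{\boldsymbol{a}}\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bA}{\boldsymbol{A}}\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bK}{\boldsymbol{K}}\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bM}{\boldsymbol{M}}\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bP}{\boldsymbol{P}}\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}\newcommand{\bU}{\boldsymbol{U}}
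\newcommand{\bV}{\boldsymbol{V}}\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}\newcommand{\id}{\boldsymbol{I}}
\newcommand{\bxi}{\boldsymbol{\xi}}\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}\newcommand{\0}{\boldsymbol{0}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Distributed covariance sketching under dithered quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
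\maketitle

\begin{abstract}
\noindent We study how many bits $s$ machines, each holding some rows of an $n\times d$ matrix $\bA$, must exchange to approximate $\bA^T\bA$ within $\eps\|\bA\|_F^2$ in operator norm. The best known randomized protocol sends $O(d\sqrt{s\log d}/\eps)$ words, and its optimality was open. We show that for $s\le\eps^{-2}$ the randomized complexity is
$\Theta\big(sd^2\log(1+\frac{1}{\eps d\sqrt s})\big)$ bits, apart from a doubly logarithmic cost per machine for agreeing on a scale. In the main regime this is $\Theta(d\sqrt s/\eps)$. The lower bound allows arbitrary interaction. We also determine the complexity for $s>\eps^{-2}$ and for relative error. The protocols rest on a quantizer for positive semidefinite matrices which uses triangular dithering, is exactly unbiased, and whose errors add in quadrature in operator norm with no logarithmic loss. Finally, we give a protocol for continuous tracking whose cost grows like $\sqrt s/\eps$, where earlier protocols needed $\min\{s/\eps,1/\eps^2\}$. For $\log d\le s\le \eps^{-2}$ it is optimal up to a factor $\sqrt{\log d}$ in the main regime.
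\end{abstract}

\section{Introduction}

Principal component analysis, ridge regression and many other methods access a data matrix $\bA\in\R^{n\times d}$ mainly through its Gram matrix $\bA^T\bA$. When the rows of $\bA$ are spread over $s$ machines, machine $j$ can compute its own part $\bA_j^T\bA_j$, and the difficulty lies in communicating these parts. In the \emph{distributed covariance sketch} problem \cite{HLZZ}, a coordinator has to produce a matrix $\hat\bSigma$ with
\begin{equation}\label{eq:additive}
\|\hat\bSigma-\bA^T\bA\|\le\eps\|\bA\|_F^2,
\end{equation}
or, given a rank parameter $k$ and with $[\bA]_k$ a best rank-$k$ approximation of $\bA$,
\begin{equation}\label{eq:relative}
\|\hat\bSigma-\bA^T\bA\|\le\frac{\eps}{k}\,\|\bA-[\bA]_k\|_F^2 .
\end{equation}

Merging Frequent Directions sketches \cite{Lib,GLPW} achieves \eqref{eq:additive} with $O(sd/\eps)$ words. Huang, Lin, Zhang and Zhang \cite{HLZZ} proved that deterministic protocols need $\Omega(sd/\eps)$ bits, and that randomization reduces the cost to $O(d\sqrt{s\log d}/\eps)$ words. Their work leaves the randomized complexity open. To our knowledge, the available randomized lower bounds were $\Omega(d/\eps)$, which is the size of the output \cite{GLPW}, and $\Omega(\sqrt s/\eps)$, which comes from counting \cite{HYZ,WZ}. The gap is wider in the \emph{tracking} version of the problem, where rows arrive over time and \eqref{eq:additive} must be maintained. There, the known protocols send about $\min\{s/\eps,1/\eps^2\}$ rows each time $\|\bA\|_F^2$ doubles \cite{GPL}.

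The gain from randomization comes from cancellation between the errors of different machines. This requires unbiased messages, which is delicate under coarse quantization: even if a vector is rounded without bias, its outer product is biased. Our starting point is an idea that Dirksen, Li and Maly \cite{DLM} used for direction-of-arrival estimation. Under \emph{triangular dithering} the quantization noise is centered, subgaussian and has covariance $\mu^2\id$, whatever the input. Its systematic effect on a Gram matrix is thus a known multiple of the identity. What remains is a term linear in the noise and a centered quadratic term, and these can be estimated separately, as for isotropic measurement noise \cite{CZ}. We apply this idea to worst-case data, quantizing eigenvectors in place of samples, with a resolution adapted to each eigenvalue.

\subsection{Contribution and Outline}

Our results are the following.
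\begin{enumerate}[(i)]
\item We construct an unbiased quantizer for positive semidefinite matrices. At accuracy $\delta$ it encodes $\bM$ in $O(d\tr(\bM)/\delta)$ bits, and $J$ independent runs have total error $O(\delta\sqrt J)$ in operator norm, see Theorem~\ref{thm:quantizer}.
\item We determine the randomized communication complexity of \eqref{eq:additive} for all $s$ and all small $\eps$, see Theorem~\ref{thm:additive}. The upper bound improves on \cite{HLZZ} by the factor $\sqrt{\log d}$ and by the word size. The lower bound matches it.
\item We do the same for \eqref{eq:relative}, see Theorem~\ref{thm:relative}.
\item We give a tracking protocol whose cost grows like $\sqrt s/\eps$, together with a lower bound, see Theorem~\ref{thm:tracking}. These two bounds differ by a factor $\sqrt{\log d}$, which we do not know how to remove.
\end{enumerate}
Table~\ref{tab} compares the results with earlier bounds. Section~\ref{sec:main} treats data that are present from the start, and Section~\ref{sec:tracking} treats tracking. All proofs are collected in Section~\ref{sec:proofs}.

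\begin{table}[h]
\centering
\caption{Summary for $\log d\le s\le\eps^{-2}$ and $k/\eps\le d\sqrt s$, with word size $w$. Tracking is over streams with $\|\bA\|_F^2\le N$.}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||l|l|l|l||}
\hline
Problem & Earlier cost (words) & This work (bits) & Reference\\
\hline\hline
Error \eqref{eq:additive} & $O(d\sqrt{s\log d}/\eps)$ \cite{HLZZ} & $\Theta(d\sqrt s/\eps)$ & Thm.~\ref{thm:additive}\\
\hline
Error \eqref{eq:relative} & $O(skd+kd\sqrt{s\log d}/\eps)$ \cite{HLZZ} & $\Theta(skdw+kd\sqrt s/\eps)$ & Thm.~\ref{thm:relative}\\
\hline
Tracking & $O(ds\,\eps^{-1}\log N)$ \cite{GPL} & $O(d\sqrt{s\log d}\,\eps^{-1}\log N)$ & Thm.~\ref{thm:tracking}\\
 & & $\Omega(d\sqrt s\,\eps^{-1}\log N)$ & \\
\hline
\end{tabular}
\end{table}

\subsection{Related work}

The closest work is \cite{HLZZ}. There, each machine sends its large singular directions and a random sample of the small ones, and the error is controlled by the matrix Bernstein inequality. We take from \cite{HLZZ} the split into large and small directions, the preliminary round that fixes a common scale, and the reduction of \eqref{eq:relative} to \eqref{eq:additive}. Row sampling \cite{RV} gives a cost of about $s+d/\eps^2$ words, which is preferable for very large $s$. Unbiased low-rank approximation has also been studied under second-moment criteria \cite{Ben,Liu}. Principal component analysis under Frobenius loss is a different distributed problem, for which we refer to \cite{BWZ}.

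In the tracking model of \cite{CMY}, Huang, Yi and Zhang \cite{HYZ} showed that counts and frequencies can be maintained with $O(\sqrt s/\eps)$ messages per doubling, by combining sampling with exact corrections. Ghashami, Phillips and Li \cite{GPL} introduced matrix tracking. They carried the deterministic and the sampling protocols over to matrices, but not the $\sqrt s/\eps$ protocol. The recent work \cite{Aero} addresses update time. Our tracking protocol combines the sampling of \cite{HYZ} with the removal of leading directions used in \cite{GPL}. The new point is that these directions are chosen from a deterministic bound on the variance of the error, which keeps the error centered.

The moment properties of triangular dithering are classical \cite{GS}. They were brought to covariance estimation in \cite{CNW,CN}, following the use of rectangular dithering in \cite{DMR}, and to subspace estimation in \cite{DLM}. These works quantize individual samples. Variable-length coding of rounded vectors appears in distributed mean estimation \cite{SYKM}. Our lower bounds use the product structure of protocol transcripts \cite{BJKS}, in the spirit of the bounds for counting in \cite{WZ}.

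\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\simeq b$ if also $b\lesssim a$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\preceq$ is the semidefinite order. Eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ are listed with multiplicity. Entropy and mutual information are measured in bits. Throughout, we set
\begin{equation}\label{eq:Phi}
\Psi(x):=d^2\log\Big(1+\frac xd\Big),\qquad
s_*:=\min\{s,\eps^{-2}\},\qquad
\Phi(\eps):=s_*\,\Psi\Big(\frac1{\eps\sqrt{s_*}}\Big).
\end{equation}
The function $\Psi$ is increasing and concave, and $\Psi(x)\simeq dx$ for $x\le d$.

\textbf{Coding.} An integer $z$ has a prefix-free code of length $O(\log(2+|z|))$. By Jensen's inequality, coding $\bz\in\Z^d$ entry by entry takes
\begin{equation}\label{eq:code}
O\big(d\log(2+\|\bz\|_2/\sqrt d)\big)\ \text{bits}.
\end{equation}

\section{Covariance sketching from quantized messages}\label{sec:main}

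We work in the following model.

\begin{assumption}\label{ass:model}
The matrix $\bA$ has $d\ge2$ columns, at most $n$ rows, and integer entries of modulus at most $\gamma\ge 2$. Its rows are partitioned into $\bA_1,\dots,\bA_s$, and machine $j$ holds $\bA_j$. A protocol must succeed on every input with probability at least $0.99$.\footnote{Any success probability above $1/2$ leads to the same bounds. One repeats the protocol a constant number of times and returns the output whose median distance to the other outputs is smallest. This at most triples $\eps$.} Its \emph{cost} is the expected number of bits sent on a worst-case input. Local computation is free.
\end{assumption}

Our protocols use private randomness and point-to-point links to the coordinator. Our lower bounds hold in the more powerful \emph{blackboard model}, in which randomness may be shared, everyone sees every message, and the number of rounds is unlimited. As usual, the transcript and the shared randomness determine the next speaker and the output.

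\subsection{Triangular dithering}

For $\mu>0$ let $Q_\mu(x)=2\mu(\lfloor x/(2\mu)\rfloor+\frac12)$, which rounds $x$ to an odd multiple of $\mu$. For $\bx\in\R^d$ we write
\[
Q_\mu^\triangle(\bx):=Q_\mu(\bx+\btau),
\]
where $Q_\mu$ acts entry-wise and each entry of $\btau$ is a sum of two uniform variables on $[-\mu,\mu]$. All these variables are independent and are drawn afresh at every use. The receiver does not need to know them.

\begin{lemma}[\cite{GS}; cf.\ \cite{CN,DLM}]\label{lem:dither}
For every $\bx\in\R^d$, the entries of $\bxi=Q_\mu^\triangle(\bx)-\bx$ are independent, have mean zero and variance $\mu^2$, and are bounded by $3\mu$ in modulus.
\end{lemma}

Algorithm~\ref{alg:quantizer} uses this quantizer to encode a matrix. Its first step lowers the rank without bias. Its second step quantizes the eigenvectors, using a finer resolution for larger eigenvalues.

\begin{algorithm}[h]
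\caption{Dithered quantization of a positive semidefinite matrix}
\label{alg:quantizer}
\begin{algorithmic}
\Require $\delta>0$, known to both parties, and $\bM\succeq\0$ with $\tr\bM\ge\delta$. Put $r=\lceil\tr(\bM)/\delta\rceil$.
\State 1. Write $\bM=\bM_++\bF^T\bF$, where $\bM_+$ is the spectral part of $\bM$ with eigenvalues above $\delta$ and $\bF\in\R^{d\times d}$ has orthogonal, possibly zero, rows. Draw $\bS\in\{\pm1\}^{r\times d}$ uniformly and set
\[
\bM'=\bM_++\tfrac1r\,\bF^T\bS^T\bS\bF .
\]
\State 2. Write $\bM'=\sum_{i=1}^\ell\bb_i\bb_i^T$ with nonzero orthogonal $\bb_i$. Let $h_i\ge0$ be the least integer with $\|\bb_i\|_2^2\le4^{h_i}\delta$, and set
\[
\mu_i=2^{-h_i}\sqrt{\delta/d},\qquad \bq_i=Q^\triangle_{\mu_i}(\bb_i).
\]
\State 3. Send $\ell$, the $h_i$, and the integer vectors $\bq_i/\mu_i$.
\Ensure The receiver forms $\hat\bM=\sum_{i=1}^\ell(\bq_i\bq_i^T-\mu_i^2\id)$.
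\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:quantizer}
Algorithm~\ref{alg:quantizer} has the following properties.
\begin{enumerate}[(i)]
\item It sends $O(\Psi(\tr(\bM)/\delta))$ bits, and $\E\hat\bM=\bM$.
\item If it is run independently, with the same $\delta$, on fixed matrices $\bM_1,\dots,\bM_J$, then
\[
\E\Big\|\sum_{j=1}^J(\hat\bM_j-\bM_j)\Big\|\lesssim\delta\sqrt J .
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pfquantizer}. Part (ii) depends neither on the dimension nor on the ranks or norms of the $\bM_j$.

\subsection{The optimal communication cost}

The next two theorems are our main results. Recall $\Phi$ from \eqref{eq:Phi}.

\begin{theorem}\label{thm:additive}
Consider the model of Assumption~\ref{ass:model} and let $0<\eps\le1$.
\begin{enumerate}[(i)]
\item There is a protocol achieving \eqref{eq:additive} at cost $O\big(\Phi(\eps)+s\log\log(nd\gamma)\big)$. Each machine sends two messages and receives one.
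\item If $d\ge16$, $\eps\le1/640$, $n\ge sd$ and $\gamma\ge\sqrt d/\eps$, then every blackboard protocol achieving \eqref{eq:additive} has cost $\Omega(\Phi(\eps))$.
\end{enumerate}
\end{theorem}

The term $s\log\log(nd\gamma)$ pays for estimating $\|\bA\|_F^2$ within a constant factor. It is dominated by $\Phi(\eps)$ when $s\le\eps^{-2}$ and $d\ge\log\log(nd\gamma)$. The complexity has three regimes:
\[
\Phi(\eps)\simeq
\begin{cases}
d/\eps^2 & \text{if } \eps\ge 1/\sqrt s,\\[2pt]
d\sqrt s/\eps & \text{if } 1/(d\sqrt s)\le\eps\le1/\sqrt s,\\[2pt]
sd^2\log\big(1+\frac1{\eps d\sqrt s}\big) & \text{if } \eps\le1/(d\sqrt s).
\end{cases}
\]

\begin{theorem}\label{thm:relative}
Consider the model of Assumption~\ref{ass:model} and let $0<\eps\le1$ and $1\le k\le d/2$.
\begin{enumerate}[(i)]
\item There is a protocol achieving \eqref{eq:relative} at cost $O\big(\Phi(\eps/k)+skd\log(nd\gamma/\eps)\big)$.
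\item If $d\ge16$, $\eps/k\le1/640$, $n\ge sd$ and $\gamma\ge(4sd/\eps)^2$, then every blackboard protocol achieving \eqref{eq:relative} has cost $\Omega\big(\Phi(\eps/k)+skd\log\gamma\big)$.
\end{enumerate}
\end{theorem}

These bounds match under the usual convention that $\log n\lesssim\log\gamma$, so that an entry fills a machine word. The upper bounds are proved in Section~\ref{sec:pfupper} and the lower bounds in Section~\ref{sec:pflower}.

\begin{remark}
In \cite{HLZZ} the output has the form $\bB^T\bB$, where $\bB$ has few rows. This costs no further communication. Let $\bB^T\bB$ retain the positive ones among the $\ell$ largest eigenvalues of $\hat\bSigma$. By Weyl's inequality,
\[
\|\bB^T\bB-\bA^T\bA\|\le2\|\hat\bSigma-\bA^T\bA\|+\lambda_{\ell+1}(\bA^T\bA).
\]
With $\ell=\lceil1/\eps\rceil$ for \eqref{eq:additive}, or $\ell=k+\lceil k/\eps\rceil$ for \eqref{eq:relative}, the error bound at most triples.
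\end{remark}

\subsection{Comparison with sampling and with rectangular dithering}

Both steps of Algorithm~\ref{alg:quantizer} matter for the sharp rate. If eigenvectors are sampled, as in \cite{HLZZ}, then machines with a common eigenbasis produce commuting errors. The norm of their sum is a maximum of many scalar sums, which is the source of the logarithm. Step~1 instead spreads every small eigenvalue over all $r$ rows of $\bS\bF$.

As for Step~2, take $s\le\eps^{-2}$, for which the protocol uses $\delta\simeq\eps\|\bA\|_F^2/\sqrt s$. The shifts $\mu_i^2\id$ do not cancel between machines. Their sum can be as large as $\min\{1/(\eps d),\sqrt s\}$ times the permitted error. With a single rectangular dither the corresponding bias would be a diagonal matrix that depends on the data, so the coordinator could not subtract it. With triangular dithering it is known exactly. One could also remove the bias by sending two independent quantizations of each vector, as in \cite{DMR}.

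\section{Performance guarantees for continuous tracking}\label{sec:tracking}

We now let the rows arrive over time, in the model of \cite{CMY,GPL}.

\begin{assumption}\label{ass:tracking}
Rows in $\Z^d$ arrive one at a time, each at one of the machines. The stream is fixed in advance, $\bA(t)$ denotes its first $t$ rows, and $\|\bA(t)\|_F^2\le N$ for all $t$, where $N\ge2$. A machine may send only when it has received a row or a message. Messages are nonempty and self-delimiting, and all exchanges finish before the next arrival. The coordinator has no clock. A protocol \emph{tracks with parameters $(\eps,\eta)$} if, for each $t$, the estimate held by the coordinator satisfies \eqref{eq:additive} for $\bA(t)$ with probability at least $1-\eta$.
\end{assumption}

Algorithm~\ref{alg:tracking} has an integer parameter $m\ge s$. A nonzero row $\ba$ is processed as $m\|\ba\|_2^2$ copies of the unit vector $\ba/\|\ba\|_2$. The coordinator holds a matrix $\bY$, initially zero, and outputs $\hat\bSigma=\bY/m$.

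The protocol runs in phases $p=0,1,\dots$, and in phase $p$ it uses $\delta=2^p$. A machine sends a one-bit report each time it has processed $\delta$ further unit vectors in the current phase. After $m$ reports, the coordinator announces the next phase.

Machine $j$ keeps two matrices, both initially zero. The \emph{residual} $\bR_j$ is the sum of $\bu\bu^T$ over its unit vectors $\bu$, minus everything that its messages have added to $\bY$. The matrix $\bV_j$ bounds the variance of $\bR_j$.

\begin{algorithm}[h]
\caption{Tracking: machine $j$ processes a unit vector $\bu$}
\label{alg:tracking}
\begin{algorithmic}
\State 1. (Sampling.) With probability $1/\delta$, send $\bq=Q^\triangle_{1/\sqrt d}(\bu)$; the coordinator then adds $\delta(\bq\bq^T-\id/d)$ to $\bY$. In either case, update $\bR_j$ and add $17\delta(\bu\bu^T+\id/d)$ to $\bV_j$.
\State 2. (Correction.) While $\|\bV_j\|>8\delta^2$, do the following.
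\State \quad (a) Take a leading unit eigenvector $\bv_0$ of $\bV_j$, chosen by a fixed rule. Round $2\sqrt d\,\bv_0$ to a nearest point $\bz\in\Z^d$. Put $\bv=\bz/\|\bz\|_2$ and $\bK=\id-\bv\bv^T$.
\State \quad (b) Put $\bw=\bR_j\bv-\frac12(\bv^T\bR_j\bv)\bv$. Send $\bz$ and $\bq=Q^\triangle_{\delta/\sqrt d}(\bw)$; the coordinator adds $\bv\bq^T+\bq\bv^T$ to $\bY$.
\State \quad (c) Update $\bR_j$, and replace $\bV_j$ by $\bK\bV_j\bK+\frac{\delta^2}{d}\big((d+2)\bv\bv^T+\id\big)$.
\State 3. Send a report if one is due.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tracking}
Consider the model of Assumption~\ref{ass:tracking}.
\begin{enumerate}[(i)]
\item Let $s\le\eps^{-2}$, $0<\eta\le1/2$ and $\Lambda=\log(2d/\eta)$. For a suitable $m$, Algorithm~\ref{alg:tracking} tracks with parameters $(\eps,\eta)$ at cost
\[
O\Big(\frac{d\,(\sqrt{s\Lambda}+\Lambda)}{\eps}\,\log N\Big).
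\]
\item There is an absolute constant $d_0$ such that, for $d\ge d_0$, $\eps\le1/640$ and $N\ge(2d/\eps)^8$, every protocol that tracks with parameters $(\eps,0.01)$ has cost $\Omega(\Phi(\eps)\log N)$.
\end{enumerate}
\end{theorem}

For $\eta=0.01$, $\log d\le s\le\eps^{-2}$ and $\eps\ge1/(d\sqrt s)$, the two bounds differ by a factor of order $\sqrt{\log d}$. Taking $\eta=0.01/N$ makes the estimate correct at all times simultaneously with probability $0.99$, since there are at most $N$ nonzero rows. The proofs are in Sections~\ref{sec:pftrack} and~\ref{sec:pftracklower}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:dither}}

Independence is clear, so consider one entry. Write $x=(2j+1)\mu+2\mu f$ with $j\in\Z$ and $|f|\le\frac12$. The variable $\tau/(2\mu)$ has density $(1-|t|)_+$. Hence $Q_\mu(x+\tau)=(2j+1)\mu+2\mu Z$, where $Z\in\{-1,0,1\}$ and $\P(Z=\pm1)=\frac12(\frac12\pm f)^2$. It follows that $\E Z=f$ and $\E Z^2=f^2+\frac14$. Since $\xi=2\mu(Z-f)$, the claims follow. \qed

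\subsection{Proof of Theorem~\ref{thm:quantizer}}\label{sec:pfquantizer}

We start with a version of Chevet's inequality for sums. Its proof is a standard Gaussian comparison.

\begin{lemma}\label{lem:chevet}
Let $\bZ_1,\dots,\bZ_J$ be random matrices whose entries are jointly independent, centered and bounded by $3$ in modulus. For fixed matrices $\bU_j,\bW_j$ of compatible sizes,
\[
\E\Big\|\sum_j\bU_j^T\bZ_j\bW_j\Big\|
\lesssim\Big(\sum_j\|\bU_j\|_F^2\|\bW_j\|^2\Big)^{1/2}+\Big(\sum_j\|\bU_j\|^2\|\bW_j\|_F^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By symmetrization, contraction, and the comparison of Rademacher with Gaussian averages \cite[Lemma 6.3, Theorem 4.4, Lemma 4.5]{LT}, we may replace the $\bZ_j$ by independent standard Gaussian matrices $\bG_j$ at the price of an absolute factor. For unit vectors $\bx,\by$ define
\begin{align*}
X_{\bx,\by}&=\sum_j\langle\bU_j\bx,\bG_j\bW_j\by\rangle,\\
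Y_{\bx,\by}&=\sqrt2\sum_j\big(\|\bW_j\|\langle\bg_j,\bU_j\bx\rangle+\|\bU_j\|\langle\bg_j',\bW_j\by\rangle\big),
\end{align*}
with independent standard Gaussian vectors $\bg_j,\bg_j'$. Then
\begin{align*}
\E(X_{\bx,\by}-X_{\bx',\by'})^2
&=\sum_j\|\bU_j(\bx\by^T-\bx'\by'^T)\bW_j^T\|_F^2\\
&\le2\sum_j\big(\|\bW_j\|^2\|\bU_j(\bx-\bx')\|_2^2+\|\bU_j\|^2\|\bW_j(\by-\by')\|_2^2\big),
\end{align*}
and the last expression equals $\E(Y_{\bx,\by}-Y_{\bx',\by'})^2$. The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver} gives
\[
\E\sup X\le\E\sup Y=\sqrt2\,\E\Big\|\sum_j\|\bW_j\|\bU_j^T\bg_j\Big\|_2+\sqrt2\,\E\Big\|\sum_j\|\bU_j\|\bW_j^T\bg_j'\Big\|_2 .
\]
Bounding both expectations by second moments finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantizer}(i)]
We have $\E\bS^T\bS=r\id$, so $\E\bM'=\bM$. By Lemma~\ref{lem:dither}, $\E(\hat\bM\mid\bM')=\bM'$. Thus $\hat\bM$ is unbiased.

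The matrix $\bF\bF^T$ is diagonal and $\bS^T\bS$ has diagonal entries $r$. Hence $\tr\bM'=\tr\bM\le r\delta$. Since $\bM_+$ has rank at most $r$, we have $\ell\le\min\{2r,d\}$. By Lemma~\ref{lem:dither},
\[
\|\bq_i/\mu_i\|_2\le\|\bb_i\|_2/\mu_i+3\sqrt d\le4^{h_i+1}\sqrt d .
\]
By \eqref{eq:code}, the $i$-th vector therefore takes $O(d(1+h_i))$ bits, including the code of $h_i$. The minimality of $h_i$ gives $4^{h_i}\le1+4\|\bb_i\|_2^2/\delta$. By Jensen's inequality the total length is at most a constant times
\[
d\sum_{i=1}^\ell\log\big(2+\|\bb_i\|_2^2/\delta\big)\le d\,\ell\log(2+r/\ell).
\]
The right side increases with $\ell$. It is $O(dr)$ if $r\le d$, and at most $d^2\log(2+r/d)$ if $r>d$. In both cases it is $O(\Psi(r))$. Finally, $r\le2\tr(\bM)/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantizer}(ii)]
We add the index $j$ to all objects of the $j$-th run and treat the two steps separately.

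\medskip\noindent\underline{Error of Step 1.}
We have $\bM_j'-\bM_j=r_j^{-1}\bF_j^T(\bS_j^T\bS_j-r_j\id)\bF_j$, with
\[
\|\bF_j\|^2\le\delta,\qquad\|\bF_j\|_F^2\le r_j\delta .
\]
Let $\bP$ be a diagonal matrix with independent uniform $\{0,1\}$ entries on the diagonal, independent of everything else. Since $\bS_j^T\bS_j-r_j\id$ has zero diagonal, it equals $4\,\E_{\bP}[\bP\bS_j^T\bS_j(\id-\bP)]$. By Jensen's inequality,
\[
\E\Big\|\sum_j(\bM_j'-\bM_j)\Big\|\le4\,\E\Big\|\sum_j\bF_j^T(\bP\bS_j^T)\bW_j\Big\|,
\qquad \bW_j:=r_j^{-1}\bS_j(\id-\bP)\bF_j .
\]
Fix $\bP$. A direct computation gives $\E\|\bW_j\|_F^2\le\|\bF_j\|_F^2/r_j\le\delta$. Lemma~\ref{lem:chevet} with a single summand gives
\[
\E\|\bW_j\|\lesssim r_j^{-1}\big(\sqrt{r_j}\,\|\bF_j\|+\|\bF_j\|_F\big)\le2\sqrt{\delta/r_j}.
\]
The first and second moments of the norm of a Rademacher sum are equivalent by Kahane's inequality \cite[Theorem 4.7]{LT}, so $\E\|\bW_j\|^2\lesssim\delta/r_j$.

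The matrices $\bP\bS_j^T$ and $\bW_j$ involve disjoint sets of columns of $\bS_j$ and are thus independent. We apply Lemma~\ref{lem:chevet} conditionally on the $\bW_j$, and then Jensen's inequality, to obtain
\[
\E\Big\|\sum_j(\bM_j'-\bM_j)\Big\|
\lesssim\Big(\sum_jr_j\delta\cdot\frac{\delta}{r_j}\Big)^{1/2}+\Big(\sum_j\delta\cdot\delta\Big)^{1/2}=2\delta\sqrt J .
\]

\noindent\underline{Error of Step 2.}
Condition on all $\bM_j'$. Let $\bB_j$ have rows $\bb_{ji}^T$, let $\bD_j=\diag(\mu_{ji})_i$, and let $\bZ_j$ have rows $\bz_{ji}^T=(\bq_{ji}-\bb_{ji})^T/\mu_{ji}$. By Lemma~\ref{lem:dither}, the entries of the $\bZ_j$ are independent, centered, of variance one and bounded by $3$. Expanding the products gives
\begin{equation}\label{eq:split}
\hat\bM_j-\bM_j'=(\bD_j\bB_j)^T\bZ_j+\bZ_j^T(\bD_j\bB_j)+\sum_i\mu_{ji}^2(\bz_{ji}\bz_{ji}^T-\id).
\end{equation}
The matrix $\bD_j\bB_j$ has at most $d$ rows. They are orthogonal and, by the choice of $\mu_{ji}$, have norm at most $\delta/\sqrt d$. Hence $\|\bD_j\bB_j\|\le\delta/\sqrt d$ and $\|\bD_j\bB_j\|_F\le\delta$. Lemma~\ref{lem:chevet} with $\bW_j=\id_d$ shows that the first two terms of \eqref{eq:split}, summed over $j$, have expected norm $O(\delta\sqrt J)$.

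Let $\bH$ be the sum over $j$ of the last term of \eqref{eq:split}. It has at most $Jd$ independent summands, with weights $\mu_{ji}^2\le\delta/d$. For a unit vector $\bx$, the variable $\langle\bz_{ji},\bx\rangle$ has variance one and subgaussian norm $O(1)$. Bernstein's inequality \cite[Theorem 2.8.1]{Ver} therefore yields
\[
\P\Big(|\bx^T\bH\bx|>C\,\frac\delta d\big(\sqrt{Jdt}+t\big)\Big)\le2e^{-t}\qquad(t>0).
\]
The unit sphere has a $\frac14$-net of at most $9^d$ points, and $\|\bH\|$ is at most twice the maximum of $|\bx^T\bH\bx|$ over the net. Take $t=3d+u$, apply a union bound, and integrate over $u\ge0$. This gives $\E\|\bH\|\lesssim\delta\sqrt J$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:additive}(i) and~\ref{thm:relative}(i)}\label{sec:pfupper}

Put $\Gamma=nd\gamma^2$, so that $\|\bA\|_F^2\le\Gamma$. Theorem~\ref{thm:additive}(i) is the case $\bM_j=\bA_j^T\bA_j$ of the following lemma.

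\begin{lemma}\label{lem:protocol}
Suppose machine $j$ holds $\bM_j\succeq\0$ with trace $t_j$, where $\sum_jt_j\le\Gamma$ and each $t_j$ is either zero or at least $1/\Gamma$. At cost $O(\Phi(\eps)+s\log\log\Gamma)$, the coordinator can find $\hat\bSigma$ such that $\|\hat\bSigma-\sum_j\bM_j\|\le\eps\sum_jt_j$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
Each machine sends $\lceil\log_2t_j\rceil$, or a flag if $t_j=0$. If all traces vanish, the output is $\0$. Otherwise the coordinator finds a power of two $T$ with $\sum_jt_j\le T\le4\sum_jt_j$ and returns its exponent. This round takes $O(s\log\log\Gamma)$ bits. Set
\[
\delta=c\,\eps T/\sqrt{s_*},
\]
where $c\in(0,1]$ is a small absolute constant.

Machine $j$ becomes \emph{active} with probability $p_j=\min\{1,t_j/\delta\}$, independently of the others. Let $\widetilde\bM_j=\bM_j/p_j$ if it is active and $\widetilde\bM_j=\0$ otherwise. An active machine has $\tr\widetilde\bM_j\ge\delta$ and runs Algorithm~\ref{alg:quantizer} on $\widetilde\bM_j$. An inactive machine sends a flag. The coordinator outputs the sum of the decoded matrices.

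The number $J$ of active machines satisfies $\E J=\sum_jp_j\le\min\{s,T/\delta\}$. Distinguishing the cases $s_*=s$ and $s_*=\eps^{-2}$, we find
\begin{equation}\label{eq:active}
\delta^2\,\E J\le c\,\eps^2T^2,\qquad\E J\le s_*/c .
\end{equation}
By independence and $\|\bM_j\|_F\le t_j$,
\[
\E\Big\|\sum_j(\widetilde\bM_j-\bM_j)\Big\|_F^2\le\sum_{j:\,0<t_j<\delta}\frac{t_j^2}{p_j}\le\delta^2\,\E J .
\]
Theorem~\ref{thm:quantizer}(ii), applied conditionally on the set of active machines, bounds the expected quantization error by $C\delta\,\E\sqrt J$. By \eqref{eq:active}, the total expected error is $O(\sqrt c\,\eps T)$. For small $c$ it is at most $0.01\,\eps\sum_jt_j$, and Markov's inequality gives the error bound.

It remains to count bits. Let $r_*=1/(\eps\sqrt{s_*})$. Concavity and monotonicity give $\Psi(x)\le\Psi(r_*)(1+x/r_*)$ for all $x\ge0$. By Theorem~\ref{thm:quantizer}(i) and $\E\sum_j\tr\widetilde\bM_j\le T$, the active machines send, in expectation, at most a constant times
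\[
\Psi(r_*)\Big(\E J+\frac{T}{\delta r_*}\Big)\le\frac2c\,s_*\Psi(r_*)=\frac2c\,\Phi(\eps)
\]
bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}(i)]
Let $\bG_j=\bA_j^T\bA_j$ have rank $\rho_j$.

If $\rho_j<2k$, machine $j$ sends $\bG_j$ exactly and sets $\bM_j=\0$. To do so it sends a set $I$ of $\rho_j$ indices of linearly independent columns, together with these columns. This determines the matrix through $\bG_j=(\bG_j)_{\cdot I}((\bG_j)_{II})^{-1}(\bG_j)_{I\cdot}$, and it takes $O(kd\log\Gamma)$ bits.

If $\rho_j\ge2k$, write $\bG_j=\bH_j+\bM_j$, where $\bH_j$ is the spectral part belonging to the $k$ largest eigenvalues. We bound $t_j=\tr\bM_j$ from below as in \cite{CW}. The product of the nonzero eigenvalues of $\bG_j$ is, up to sign, a coefficient of its characteristic polynomial, and hence a positive integer. Thus $1\le\Gamma^k\lambda_{k+1}(\bG_j)^{\rho_j-k}$. As $\rho_j-k\ge k$, this implies $t_j\ge\lambda_{k+1}(\bG_j)\ge1/\Gamma$. The matrix $\bH_j$ has a $k\times d$ factor with entries of modulus at most $\sqrt\Gamma$. The machine sends this factor, rounded to $O(\log(\Gamma/\eps))$ bits per entry, so that $\bH_j$ is recovered within $\eps/(2k\Gamma)\le\eps t_j/(2k)$.

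Now apply Lemma~\ref{lem:protocol} to the $\bM_j$ with accuracy $\eps/(2k)$, and add all the pieces. With probability $0.99$ the error is at most $(\eps/k)\sum_jt_j$. Let $\bP$ project onto a leading $k$-dimensional eigenspace of $\bA^T\bA$. Then $t_j\le\|\bA_j(\id-\bP)\|_F^2$, so $\sum_jt_j\le\|\bA-[\bA]_k\|_F^2$. The cost is as claimed because $\Phi(\eps/(2k))\lesssim\Phi(\eps/k)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:additive}(ii) and~\ref{thm:relative}(ii)}\label{sec:pflower}

We first show that estimating a sum of independent vectors slightly beyond its natural fluctuation reveals a constant fraction of the entire input.

\begin{lemma}\label{lem:info}
Let $L\ge2$ and $sD\ge8$. Let machine $j$ hold $\bx_j$, where $X=(\bx_1,\dots,\bx_s)$ is uniform on $\{0,\dots,L-1\}^{sD}$. Consider a blackboard protocol with shared randomness $\omega$ and transcript $\Pi$, whose output $\by$ satisfies
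\[
\P\Big(\Big\|\by-\sum_j\bx_j\Big\|_2^2\le\frac{sD}{800}\Big)\ge0.99 .
\]
Then $I(X;\Pi\mid\omega)\ge\frac12sD\log_2L$. In particular, the expected length of $\Pi$ is at least this large.
\end{lemma}

\begin{proof}
For fixed $\omega$, the probability of a given transcript is a product of factors, each depending on the input of one machine only. Hence $\bx_1,\dots,\bx_s$ are independent given $(\Pi,\omega)$. Let $X'$ be a conditionally independent copy of $X$ given $(\Pi,\omega)$, and put $\bz_j=\bx_j-\bx_j'$.

The output is a function of $(\Pi,\omega)$, so its guarantee holds for $X'$ as well. By the triangle inequality,
\begin{equation}\label{eq:close}
\P\Big(\Big\|\sum_j\bz_j\Big\|_2^2>\frac{sD}{200}\Big)\le0.02 .
\end{equation}
Given $(\Pi,\omega)$, the $\bz_j$ are independent and symmetric. So \eqref{eq:close} also holds for $W=\|\sum_j\sigma_j\bz_j\|_2^2$, where the $\sigma_j$ are independent uniform signs. For fixed $\bz_j$ we have $\E_\sigma W=\sum_j\|\bz_j\|_2^2$ and $\E_\sigma W^2\le3(\E_\sigma W)^2$. If $\E_\sigma W>0$, the Paley--Zygmund inequality gives $\P_\sigma(W>\frac12\E_\sigma W)\ge\frac1{12}$. Consequently,
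\[
\P\Big(\|X-X'\|_2^2>\frac{sD}{100}\Big)\le12\cdot0.02=0.24 .
\]
An integer vector of squared Euclidean norm at most $sD/100$ has $\ell_1$-norm at most $sD/100$. The number of such vectors in $\Z^{sD}$ is at most
\[
64^{sD/100}\Big(\sum_{z\in\Z}64^{-|z|}\Big)^{sD}=2^{0.06sD}\Big(\frac{65}{63}\Big)^{sD}\le2^{sD/8}.
\]
Fano's argument now gives $H(X\mid X')\le1+sD/8+0.24\,sD\log_2L$. Since $\omega$ is independent of $X$, the data processing inequality yields
\[
I(X;\Pi\mid\omega)\ge I(X;X')\ge0.635\,sD\log_2L-1\ge\tfrac12sD\log_2L .
\]
For fixed $\omega$ the transcripts form a prefix-free set, so their expected length is at least $H(\Pi\mid\omega)\ge I(X;\Pi\mid\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}(ii)]
Define
\begin{gather*}
s_0=\min\{s,\lfloor(640\eps)^{-2}\rfloor\},\qquad r_0=\frac1{\eps\sqrt{s_0}}\ge640,\qquad
\ell=\min\Big\{\Big\lfloor\frac d2\Big\rfloor,\Big\lfloor\frac{r_0}{640}\Big\rfloor\Big\},\\
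L=\Big\lfloor\frac{r_0}{320\ell}\Big\rfloor\ge2,\qquad g=L\lceil\sqrt d\,\rceil,\qquad D=\ell(d-\ell).
\end{gather*}
Note that $g\le2L\sqrt d\le\sqrt d/\eps$, $\ell d\le2D$ and $D\ge8$. For $j\le s_0$, give machine $j$ the matrix
\begin{equation}\label{eq:instance}
\bA_j=\big[\,g\id_\ell\quad\bX_j\,\big],
\end{equation}
where the $\bX_j$ are independent and uniform on $\{0,\dots,L-1\}^{\ell\times(d-\ell)}$. The remaining machines receive nothing. Then $\|\bA\|_F^2\le2s_0\ell g^2$, and the upper right block of $\bA^T\bA$ is $g\sum_j\bX_j$.

Suppose that
\begin{equation}\label{eq:slack}
\|\hat\bSigma-\bA^T\bA\|\le4\eps s_0\ell g^2 .
\end{equation}
This is implied by \eqref{eq:additive}, with a factor two to spare for later use. The upper right block of $\hat\bSigma/g$ has $\ell$ rows, so its Frobenius distance to $\sum_j\bX_j$ is at most
\[
4\eps s_0\ell^{3/2}g\le\frac{8\ell L}{r_0}\sqrt{s_0\ell d}\le\frac1{40}\sqrt{s_0\ell d}\le\sqrt{\frac{s_0D}{800}} .
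\]
By Lemma~\ref{lem:info}, the cost is at least $\frac12s_0D\log_2L$.

If $\ell=\lfloor r_0/640\rfloor$, then $D\gtrsim dr_0\ge\Psi(r_0)$. Otherwise $D\gtrsim d^2$ and $L\ge\max\{2,r_0/(320d)\}$, so $D\log L\gtrsim\Psi(r_0)$. Since $s_*\ge s_0\gtrsim s_*$, we conclude that
\begin{equation}\label{eq:match}
s_0D\log_2L\gtrsim s_0\Psi(r_0)\gtrsim\Phi(\eps).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}(ii)]
The guarantee \eqref{eq:relative} implies \eqref{eq:additive} with accuracy $\eps/k$, and $\gamma\ge k\sqrt d/\eps$. Theorem~\ref{thm:additive}(ii) thus gives the bound $\Omega(\Phi(\eps/k))$.

For the second term let $L=\lfloor\gamma^{1/4}\rfloor\ge2$. Give each of the $s$ machines $\bA_j=[\,\gamma\id_k\ \ \bX_j\,]$, where the $\bX_j$ are independent and uniform on $\{0,\dots,L-1\}^{k\times(d-k)}$. Keeping only the first $k$ columns shows that $\|\bA-[\bA]_k\|_F^2\le skdL^2$. Under \eqref{eq:relative}, the upper right block of $\hat\bSigma/\gamma$ approximates every entry of $\sum_j\bX_j$ within $\eps sd/\sqrt\gamma\le\frac14$. Rounding recovers this sum exactly. By Lemma~\ref{lem:info}, the cost is at least $\frac12sk(d-k)\log_2L\gtrsim skd\log\gamma$.
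\end{proof}

\subsection{Proof of Theorem~\ref{thm:tracking}(i)}\label{sec:pftrack}

We use the matrix Freedman inequality \cite[Theorem 1.2]{Tro} in the following form. Let $\bX_i$ be finitely many symmetric $d\times d$ martingale differences with $\|\bX_i\|\le b$ and $\|\sum_i\E_{i-1}\bX_i^2\|\le\sigma^2$ almost surely. Then
\begin{equation}\label{eq:freedman}
\P\Big(\Big\|\sum_i\bX_i\Big\|\ge x\Big)\le2d\exp\Big(-\frac{x^2/2}{\sigma^2+bx/3}\Big).
\end{equation}

Observe first that the phases, the matrices $\bV_j$, the times of the corrections and their directions $\bv$ are functions of the stream alone. They do not depend on the random choices of the protocol.

\medskip\noindent\underline{Termination.}
In a correction we have $\|\bz/(2\sqrt d)-\bv_0\|_2\le\frac14$, hence $\langle\bv,\bv_0\rangle^2\ge\frac{15}{16}$. Therefore
\begin{equation}\label{eq:beta}
\beta:=\bv^T\bV_j\bv\ge\tfrac{15}{16}\|\bV_j\|\ge7.5\,\delta^2 .
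\end{equation}
The correction changes $\tr\bV_j$ by $-\beta+\delta^2(2d+2)/d\le-\beta+4\delta^2\le-\beta/3$. As $\bV_j\succeq\0$, the loop ends. Since $\delta$ never decreases, every machine satisfies $\|\bV_j\|\le8\delta^2$ between arrivals.

\medskip\noindent\underline{The residual as a martingale.}
A sampling step adds to $\bR_j$ the matrix
\[
\bN=\bu\bu^T-\chi\,\delta(\bq\bq^T-\id/d),
\]
where $\chi$ is a Bernoulli variable with mean $1/\delta$, independent of $\bq$. By Lemma~\ref{lem:dither}, $\E\bq\bq^T=\bu\bu^T+\id/d$ and $\|\bq\|_2\le4$. Thus $\bN$ is centered given the past, $\|\bN\|\le17\delta$, and
\[
\E\bN^2\preceq\delta\,\E(\bq\bq^T-\id/d)^2\preceq\delta\big(16\,\E\bq\bq^T+\id/d^2\big)\preceq17\delta(\bu\bu^T+\id/d).
\]

In a correction, the definition of $\bw$ gives $\bR_j-\bv\bw^T-\bw\bv^T=\bK\bR_j\bK$. So $\bR_j$ is replaced by $\bK\bR_j\bK+\bN$, where
\[
\bN=-(\bv\bxi^T+\bxi\bv^T),\qquad\bxi=\bq-\bw .
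\]
The vector $\bw$ is random. By Lemma~\ref{lem:dither}, however, $\bxi$ has mean zero and covariance $(\delta^2/d)\id$ given the past, whatever the value of $\bw$. Hence $\bN$ is centered given the past and $\|\bN\|\le6\delta$. From $\bN^2=\langle\bv,\bxi\rangle(\bv\bxi^T+\bxi\bv^T)+\|\bxi\|_2^2\bv\bv^T+\bxi\bxi^T$ we obtain the conditional second moment
\[
\E\bN^2=\frac{\delta^2}{d}\big((d+2)\bv\bv^T+\id\big).
\]

In both kinds of step, then, the term added to $\bV_j$ dominates the conditional second moment of the term added to $\bR_j$. Denote these terms in step $i$ by $\bH_i$ and $\bN_i$. Unrolling the recursions up to any fixed step gives
\[
\bR_j=\sum_i\bL_i\bN_i\bL_i^T,\qquad\bV_j=\sum_i\bL_i\bH_i\bL_i^T,
\]
where $i$ runs over the steps of machine $j$ and $\bL_i$ is the product of its later projections $\bK$. The $\bL_i$ are deterministic contractions. Therefore the summands of $\bR_j$ are martingale differences, and
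\begin{equation}\label{eq:variance}
\sum_i\E_{i-1}(\bL_i\bN_i\bL_i^T)^2\preceq\sum_i\bL_i(\E_{i-1}\bN_i^2)\bL_i^T\preceq\bV_j .
\end{equation}
In particular, $\E\bR_j^2\preceq\bV_j$.

\medskip\noindent\underline{Accuracy.}
Fix a time $t$ with $\bA(t)\ne\0$, and let $p$ be the current phase. A completed phase $p'$ contains at least $m2^{p'}$ unit vectors, and $m\|\bA(t)\|_F^2$ unit vectors have been processed in total. Hence $\|\bA(t)\|_F^2\ge\max\{1,2^p-1\}\ge\delta/2$. By the definition of the residuals,
\[
m\big(\bA(t)^T\bA(t)-\hat\bSigma\big)=\sum_j\bR_j .
\]
Order the steps of all machines chronologically. By \eqref{eq:variance}, we may apply \eqref{eq:freedman} with $b=17\delta$ and $\sigma^2=8s\delta^2$. With probability at least $1-\eta$,
\[
\|\hat\bSigma-\bA(t)^T\bA(t)\|\lesssim\frac{\delta(\sqrt{s\Lambda}+\Lambda)}{m}\le\frac{2(\sqrt{s\Lambda}+\Lambda)}{m}\,\|\bA(t)\|_F^2 .
\]
We choose $m=\lceil C(\sqrt{s\Lambda}+\Lambda)/\eps\rceil$ with a large absolute constant $C$. This gives \eqref{eq:additive}, and $m\ge s$ because $s\le\eps^{-2}$.

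\medskip\noindent\underline{Cost.}
The bound $2^p\le2\|\bA(t)\|_F^2\le2N$ shows that there are $O(\log N)$ phases. Consider one of them. Its reports and its announcement take $O(m+s)$ bits. It contains at most $(m+s)\delta\le2m\delta$ unit vectors. So at most $2m$ samples are sent in expectation, and each takes $O(d)$ bits by \eqref{eq:code}.

A sampling step increases $\tr\bV_j$ by $34\delta$. The total increase, over all machines and all phases up to the present one, is at most $68m\delta^2\sum_{i\ge0}4^{-i}\le91m\delta^2$. Every correction lowers a trace by at least $\beta/3$, so the corrections of the present phase satisfy $\sum\beta\le273m\delta^2$. By \eqref{eq:code}, one correction takes $O(d\log(2+\|\bw\|_2/\delta))$ bits. Moreover,
\[
\E\|\bw\|_2^2\le\E\|\bR_j\bv\|_2^2\le\bv^T\bV_j\bv=\beta .
\]
Together with \eqref{eq:beta}, this bounds its expected length by $O(d\beta/\delta^2)$. Summing, the phase costs $O(dm)$ bits in expectation. \qed

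\subsection{Proof of Theorem~\ref{thm:tracking}(ii)}\label{sec:pftracklower}

Take $s_0,\ell,L,g,D$ from the proof of Theorem~\ref{thm:additive}(ii), and put $J=\lfloor\log_2(N/(4s_0\ell g^2))\rfloor$. Since $4s_0\ell g^2\le4d^2/\eps^4\le\sqrt N$, we have $J\gtrsim\log N$.

The stream has $J$ epochs. In epoch $i$, the machines $j=1,\dots,s_0$ in turn receive a batch consisting of $2^i$ copies of a matrix of the form \eqref{eq:instance}. The random blocks $X^{(i)}=(\bX_1^{(i)},\dots,\bX_{s_0}^{(i)})$ are independent across epochs. At the end of epoch $i$, the squared Frobenius norm of the stream is at most $2^i\cdot4s_0\ell g^2\le N$.

A tracking protocol of cost $B$ can be simulated on a blackboard for these streams. The randomness of the coordinator is made part of the shared randomness $\omega$, and every message is written on the board. A machine also writes a one-bit flag whenever it has to indicate whether another message follows or whether its reply or batch is finished. This needs $O(1)$ flags per message and per batch. The transcript $\Pi$ therefore has expected length $O(B+s_0J)$, and together with $\omega$ it determines the estimate at the end of every epoch.

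Fix $i$ and condition on $X^{(1)},\dots,X^{(i-1)}$. Take the estimate at the end of epoch $i$, subtract the known contribution of the earlier epochs, and divide by $2^i$. With probability at least $0.99$, the result satisfies \eqref{eq:slack} for the instance built from $X^{(i)}$. Lemma~\ref{lem:info}, applied to the transcript up to that moment, gives
\[
I\big(X^{(i)};\Pi\mid X^{(1)},\dots,X^{(i-1)},\omega\big)\ge\tfrac12s_0D\log_2L .
\]
By the chain rule, $H(\Pi\mid\omega)\ge\frac12Js_0D\log_2L$, and so $B+s_0J\gtrsim Js_0D\log_2L$. Since $D\ge d/2$, the term $s_0J$ can be absorbed once $d_0$ is large enough. By \eqref{eq:match}, $B\gtrsim\Phi(\eps)\log N$. \qed

\end{document}
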